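\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}

\title[Split $\bigoplus_{p\in P}\F_p$-systems]{A short proof that split $\bigoplus_{p\in P}\F_p$-systems are strongly Abramov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a countable multiset of primes and let $G=\bigoplus_{p\in P}\F_p$. A theorem of Shalom states that, on an ergodic $G$-system of order $<k$ which splits, every cocycle of type $<m$ is cohomologous to a phase polynomial whose degree is bounded in terms of $k$ and $m$ alone. We give a short and self-contained proof. It rests on an induction through Cartesian squares and on the fact that every subgroup of $G$ has a complement. As a special case we obtain a new proof of the structure theorem of Bergelson, Tao and Ziegler for $\F_p^\omega$-systems, in the form that is valid in every characteristic.
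\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the structure of the universal characteristic factors for actions of $G=\bigoplus_{p\in P}\F_p$, where $P$ is a countable, possibly unbounded, multiset of primes. For $\Z$-actions these factors are inverse limits of nilsystems, by the work of Host and Kra \cite{HK} and of Ziegler \cite{Z}. For $\F_p^\omega$-actions they are generated by phase polynomials, by the work of Bergelson, Tao and Ziegler \cite{BTZ}. Shalom \cite{Sh} showed that the latter description can fail when $P$ is unbounded. The main result of \cite{Sh} is that it remains true for systems which satisfy a splitting condition. Our aim is to give a simpler proof of that result (Theorem \ref{main} below).

The proof has three ingredients. Precise statements appear later.
\begin{itemize}
\item \textbf{Induction through Cartesian squares.} Suppose that $X$ is ergodic and generated by phase polynomials of bounded degree and prime order. We show that if $\rho(x')-\rho(x)$ is cohomologous to a phase polynomial on $X\times X$, then so is the cocycle $\rho$ on $X$ (Proposition \ref{key}). The ergodic components of the cubic systems of $X$ are systems of the same kind. So this one statement can be iterated, and it takes the place of the usual descent through the structure groups.
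\item \textbf{Localization on the Kronecker factor.} Subgroups of $G$ are direct summands. As a consequence, it is enough to make a cocycle polynomial along the subgroup of $G$ lying over an open subgroup of the Kronecker factor (Lemma \ref{local}). This removes the ``finite group case'' of the earlier proofs, and with it the extraction of roots of phase polynomials.
\item \textbf{Path lifting.} Tori of any dimension are removed in one step, by lifting paths to a covering group (Theorem \ref{torus}).
\end{itemize}

\subsection{Universal characteristic factors}
A \emph{$G$-system} is a standard Borel probability space $(X,\mu)$ with a measure-preserving action $(T_g)_{g\in G}$. The group acts diagonally on products. An \emph{automorphism} of $X$ is an invertible measure-preserving map commuting with every $T_g$. The Gowers-Host-Kra seminorms of an ergodic system are defined by
\[
\|f\|_{U^1}=\Big|\int f\,d\mu\Big|,\qquad \|f\|_{U^{k+1}}^{2^{k+1}}=\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}\|\overline f\cdot f\circ T_g\|_{U^k}^{2^k},
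\]
where $(\Phi_N)$ is a F{\o}lner sequence. The \emph{universal characteristic factor} $Z_{<k}(X)$ is the factor for which $\|f\|_{U^k}=0$ is equivalent to $E(f|Z_{<k}(X))=0$. The system is \emph{of order $<k$} if $X=Z_{<k}(X)$.

Besides \cite{BTZ} and \cite{Sh}, the works closest to ours are the following. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS1,CGS2} analyze $\F_p^\omega$-systems by means of nilspaces. Jamneshan, Shalom and Tao treat totally disconnected systems in \cite{JST1} and groups of bounded exponent in \cite{JST2}. These papers obtain polynomials of the optimal degree, in general after passing to an extension, and they require considerably more machinery than we use here.

\subsection{Abelian cohomology and notation}
We write the circle additively as $\T=\mathbb R/\Z$ and put $e(\theta)=e^{2\pi i\theta}$. Compact groups are metrizable, and characters take values in $\T$. A \emph{torus} is a product of at most countably many circles. A quantity $O_{a,b}(1)$ is bounded in terms of $a$ and $b$ only; in particular the bound never depends on $P$.

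Let $\mM(X)$ be the Polish group of measurable maps $X\to\T$, modulo null sets, with the topology of convergence in measure. For a measure-preserving map $S$ put $\Delta_Sf=f\circ S-f$, and write $\Delta_g$ for $\Delta_{T_g}$.

\begin{defn}[Phase polynomials]
A measurable map $Q$ from $X$ to a compact abelian group is a \emph{phase polynomial of degree $\le d$} (equivalently, of degree $<d+1$) if $\Delta_{g_0}\cdots\Delta_{g_d}Q=0$ for all $g_0,\dots,g_d\in G$. The $\T$-valued ones form a closed subgroup $\mP_d(X)$ of $\mM(X)$. A family $(q_g)_{g\in G}$ is a phase polynomial of degree $\le d$ if each $q_g$ is. The system $X$ is \emph{Abramov of order $\le d$} if $\mP_d(X)$ generates its $\sigma$-algebra.
\end{defn}

In the same way, a map between abelian groups is a \emph{polynomial map of degree $\le d$} if all its $(d+1)$-fold differences vanish. Thus $Q$ is a phase polynomial of degree $\le d$ exactly when $g\mapsto Q(T_gx)$ is a polynomial map of degree $\le d$ for almost every $x$.

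\begin{defn}[Cocycles]
A \emph{cocycle} with values in a compact abelian group $U$ is a family $\rho=(\rho_g)_{g\in G}$ of measurable maps $X\to U$ with $\rho_{g+h}=\rho_g+\rho_h\circ T_g$. Unless we say otherwise, $U=\T$. The cocycles $\Delta F=(\Delta_gF)_{g\in G}$ are the \emph{coboundaries}, and two cocycles are \emph{cohomologous} if they differ by a coboundary. The \emph{extension} $X\times_\rho U$ is the space $X\times U$, with Haar measure on $U$ and the action $(x,v)\mapsto(T_gx,v+\rho_g(x))$.
\end{defn}

Cohomologous cocycles give isomorphic extensions of $X$. The translations $V_u(x,v)=(x,v+u)$ are automorphisms of $X\times_\rho U$, and we write $\Delta_u$ for $\Delta_{V_u}$. We do not distinguish between a function on a factor and its lift.

\subsection{Type of cocycles}
Let $X^{[m]}=X^{\{0,1\}^m}$, and identify $X^{[m+1]}$ with $X^{[m]}\times X^{[m]}$. Put $\mu^{[0]}=\mu$. If $\mu^{[m]}=\int\mu^{[m]}_\omega\,d\omega$ is the ergodic decomposition, put
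\begin{equation}\label{cube}
\mu^{[m+1]}=\int\mu^{[m]}_\omega\times\mu^{[m]}_\omega\,d\omega .
\end{equation}
Define $d^{[0]}\rho=\rho$ and $d^{[m+1]}\rho_g(\mathbf x,\mathbf x')=d^{[m]}\rho_g(\mathbf x')-d^{[m]}\rho_g(\mathbf x)$. The cocycle $\rho$ is \emph{of type $<m$} if $d^{[m]}\rho$ is a coboundary on $(X^{[m]},\mu^{[m]})$. A factor map $(X,\mu)\to(Y,\nu)$ sends $\mu^{[m]}$ to $\nu^{[m]}$. This follows by induction, because conditional expectation on the invariant sets is a limit of ergodic averages.

\subsection{Main results}
By \cite[Proposition 6.3]{HK} and its version for countable abelian groups in \cite[Appendix A]{BTZ}, an ergodic system of order $<k$ is built from the one-point system $Z_{<1}(X)$ by extensions
\begin{equation}\label{structure}
Z_{<i+1}(X)=Z_{<i}(X)\times_{\rho_i}U_i\qquad(1\le i\le k-1),
\end{equation}
where $U_i$ is a compact abelian group and $\rho_i$ is a cocycle of type $<i$. The hypothesis of the theorem is phrased in terms of this description.

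\begin{defn}[Splitting condition, {\cite[Definition 1.24]{Sh}}]
The system $X$ \emph{splits} if in \eqref{structure} we have $U_i=K_i\times D_i$, with $K_i$ a torus and $D_i$ totally disconnected, and the $D_i$-component of $\rho_i$ is invariant under $K_1\times\dots\times K_{i-1}$. The coordinates in $D_1\times\dots\times D_{k-1}$ then define a factor of $X$, denoted by $D(X)$.
\end{defn}

\begin{thm}[Splitting implies strongly Abramov, {\cite[Theorem 1.26]{Sh}}]\label{main}
Let $P$ be a countable multiset of primes, let $G=\bigoplus_{p\in P}\F_p$, and let $k,m\in\N$. Let $X$ be an ergodic $G$-system of order $<k$ which splits. Then every cocycle of type $<m$ on $X$ is cohomologous to a phase polynomial of degree $O_{k,m}(1)$.

Moreover, $X\times_\rho U$ is Abramov of order $O_{k,m}(1)$ for every compact abelian group $U$ and every $U$-valued cocycle $\rho$ of type $<m$.
\end{thm}

\begin{cor}[Bergelson, Tao and Ziegler {\cite[Theorem 1.20]{BTZ}}]\label{btz}
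If $P$ is bounded, for instance if $G=\F_p^\omega$, then every ergodic $G$-system of order $<k$ is Abramov of order $O_k(1)$.
\end{cor}

In \cite{Sh}, Theorem \ref{main} is used to derive a criterion for the strong Abramov property. A separate theorem there, \cite[Theorem 1.27]{Sh}, gives the exact degree when $k,m<\min P$. We do not reprove that refinement, since our argument does not keep track of exact degrees.

We use no result of \cite{Sh}, and from \cite{HK,BTZ} we take only \eqref{structure}. Several of our lemmas are nevertheless versions of known ones, which we prove again. The groups of Section \ref{CL:sec} go back to Conze and Lesigne \cite{CL}, Furstenberg and Weiss \cite{FW}, and \cite[Appendix C]{HK}. The plan of removing the tori first, by induction on the type, comes from \cite{Sh}. Ergodic components of $X\times X$ already serve as an inductive device in \cite{HK}. Lemma \ref{coord} is in the spirit of Abramov \cite{A}, and Lemma \ref{local} is a form of Shapiro's lemma for induced actions. To our knowledge, the new points are Proposition \ref{key} and the use of Lemma \ref{local} in its proof.

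\subsection{The structure of the paper}
Section \ref{red:sec} reduces Theorem \ref{main} to a statement about tori and a statement about what we call elementary systems. The first is proved in Section \ref{CL:sec}. Section \ref{tower:sec} puts coordinates on elementary systems, and Section \ref{key:sec} proves the second. The two appendices, which depend on nothing else in the paper, list the textbook results that we quote and prove some basic facts about phase polynomials.

\section{Standard reductions}\label{red:sec}
\begin{defn}[Elementary systems]
Let $r\ge1$. An ergodic $G$-system is \emph{$r$-elementary} if its $\sigma$-algebra is generated by countably many phase polynomials of degree $\le r$, each of which takes values in a subgroup of $\T$ of prime order.
\end{defn}

Theorem \ref{main} will follow from the next two theorems.

\begin{thm}[Removing a torus]\label{torus}
Let $X=Y\times_\sigma K$ be ergodic, where $K$ is a torus, and let $\rho$ be a cocycle on $X$. Suppose that for some $d$ and every $u\in K$ the cocycle $\Delta_u\rho$ is cohomologous to a phase polynomial of degree $\le d$. Then $\rho$ is cohomologous to a cocycle lifted from $Y$.
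\end{thm}

\begin{thm}[The elementary case]\label{elem}
Let $Y$ be $r$-elementary.
\begin{enumerate}[(i)]
\item Every phase polynomial $Y\to\T$ takes finitely many values.
\item Let $\rho$ be a cocycle on $Y$ such that $d^{[m]}\rho$ is cohomologous on $Y^{[m]}$ to a phase polynomial of degree $\le d$. Then $\rho$ is cohomologous to a phase polynomial of degree $O_{r,m,d}(1)$.
\end{enumerate}
\end{thm}

\subsection{Three lemmas on type}
The first lemma is due to Moore and Schmidt \cite{MS}. The second is a form of \cite[Lemma 5.3]{BTZ}.

\begin{lem}[Cocycles of type $<1$]\label{MS}
On an ergodic system, a cocycle $\rho$ of type $<1$ is cohomologous to a phase polynomial of degree $0$.
\end{lem}
\begin{proof}
Write $d^{[1]}\rho=\Delta F$. The nonzero compact operator
\[
L\phi(x')=\int e(F(x,x'))\phi(x)\,d\mu(x)
\]
commutes with the unitary representation $R_g\phi=e(-\rho_g)\cdot\phi\circ T_g$. So the $R_g$ preserve a finite-dimensional eigenspace of $L^*L$, and have a common eigenvector $\phi$. By ergodicity $|\phi|$ is constant, and we may write $\phi=e(\Phi)$. Then $\rho_g-\Delta_g\Phi$ is constant for each $g$.
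\end{proof}

\begin{lem}[Differentiation]\label{diff}
Let $S$ be an automorphism of an ergodic system $X$, and let $\rho$ be a cocycle of type $<m$, where $m\ge1$. Then $\Delta_S\rho$ is of type $<m-1$.
\end{lem}
\begin{proof}
We claim that the diagonal map $S^{[j]}$ preserves $\mu^{[j]}$ and fixes every $G$-invariant function on $X^{[j]}$. This is clear for $j=0$. If it holds for $j$, then $S^{[j]}$ is an automorphism of almost every ergodic component $W$ of $X^{[j]}$, so it multiplies each eigenfunction $\phi$ of $W$ by a constant of modulus one. The functions $\phi\otimes\overline\phi$ span the invariant functions on $W\times W$ (Theorem \ref{product}). By \eqref{cube}, the claim holds for $j+1$.

By \eqref{cube} again, $d^{[m-1]}\rho$ is of type $<1$ on almost every ergodic component of $X^{[m-1]}$. Lemmas \ref{MS} and \ref{select} give $d^{[m-1]}\rho=\lambda+\Delta F$ with each $\lambda_g$ invariant. Applying $\Delta_{S^{[m-1]}}$, we get $d^{[m-1]}\Delta_S\rho=\Delta(\Delta_{S^{[m-1]}}F)$.
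\end{proof}

\begin{lem}[Descent]\label{descent}
Let $X=Y\times_\sigma K$, where $\sigma$ is a phase polynomial of degree $\le r$. Let $\rho$ be a cocycle on $Y$ whose lift to $X$ is of type $<m$. Then $d^{[m]}\rho$ is cohomologous on $Y^{[m]}$ to a phase polynomial of degree $\le r$.
\end{lem}
\begin{proof}
Write $d^{[m]}\rho=\Delta F$ on $X^{[m]}$, and denote the points of $X^{[m]}$ by $(\mathbf y,\mathbf v)\in Y^{[m]}\times K^{[m]}$. For a character $\chi$ of $K^{[m]}$, let $\phi_\chi=E\big(e(F-\chi(\mathbf v))\,\big|\,Y^{[m]}\big)$. Then
\[
\phi_\chi\circ T_g=e\big(d^{[m]}\rho_g-\chi\circ\sigma_g^{[m]}\big)\,\phi_\chi,\qquad\text{where }\sigma_g^{[m]}(\mathbf y)=(\sigma_g(y_\epsilon))_{\epsilon\in\{0,1\}^m}.
\]
In particular the sets $\{\phi_\chi\ne0\}$ are invariant. They cover almost all of $Y^{[m]}$, since a nonzero complex measure on $K^{[m]}$ has a nonzero Fourier coefficient. Partition $Y^{[m]}$ into countably many invariant sets $A_\chi\subseteq\{\phi_\chi\neq0\}$, and define $\Phi$ by $e(\Phi)=\phi_\chi/|\phi_\chi|$ on $A_\chi$. On $A_\chi$ we have $d^{[m]}\rho-\Delta\Phi=\chi\circ\sigma^{[m]}$, which has degree $\le r$.
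\end{proof}

\subsection{Proof of Theorem \ref{main} assuming Theorems \ref{torus} and \ref{elem}}

\begin{prop}[Cocycles on toral extensions]\label{toral}
Let $X=Y\times_\sigma K$ be ergodic, where $Y$ is $r$-elementary, $K$ is a torus and $\sigma$ is a phase polynomial of degree $\le r$. Then every cocycle $\rho$ of type $<m$ on $X$ has the form $q+\Delta F$, where $q$ is a phase polynomial cocycle on $Y$ of degree $O_{r,m}(1)$. If $\rho$ is lifted from $Y$, then $F$ can be taken to be a function on $Y$.
\end{prop}
\begin{proof}
If $\rho$ is lifted from $Y$, combine Lemma \ref{descent} with Theorem \ref{elem}(ii). In general we induct on $m$, the case $m=0$ being trivial. By Lemma \ref{diff} and the induction hypothesis, $\rho$ satisfies the assumption of Theorem \ref{torus}. So it is cohomologous to a cocycle lifted from $Y$. This cocycle is again of type $<m$ on $X$, and the first case applies.
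\end{proof}

\begin{prop}[The shape of a split system]\label{shape}
Let $X$ be an ergodic system of order $<k$ which splits. For some $r=O_k(1)$ the factor $D(X)$ is $r$-elementary, and $X$ is isomorphic, as an extension of $D(X)$, to $D(X)\times_\sigma K$, where $K$ is a torus and $\sigma$ is a phase polynomial of degree $\le r$.
\end{prop}
\begin{proof}
We induct on $k$. For $k=1$ the system is a point. For $k\geq2$, the induction hypothesis gives $Z_{<k-1}(X)=Y\times_\sigma K$ with $Y=D(Z_{<k-1}(X))$, and Proposition \ref{toral} applies to this system. Write $\rho_{k-1}=(\theta,\delta)$ according to the decomposition $U_{k-1}=K_{k-1}\times D_{k-1}$. By the splitting condition $\delta$ is lifted from $Y$, and $D(X)=Y\times_\delta D_{k-1}$.

Applying Proposition \ref{toral} to each circle coordinate of $\theta$, we replace $\theta$ by a cohomologous phase polynomial cocycle on $Y$ of degree $O_k(1)$. This changes only the $K_{k-1}$-coordinate of $X$, and gives $X=D(X)\times_{(\sigma,\theta)}(K\times K_{k-1})$.

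It remains to show that $D(X)$ is elementary. For a character $\chi$ of $D_{k-1}$, Proposition \ref{toral} gives $\chi\circ\delta=q_\chi+\Delta F_\chi$ on $Y$. The function $Q_\chi(y,v)=\chi(v)-F_\chi(y)$ satisfies $\Delta Q_\chi=q_\chi$, so it is a phase polynomial of degree $O_k(1)$. As $D_{k-1}$ is totally disconnected, $\chi$ has finite order $n$. Then $nQ_\chi$ is a phase polynomial on $Y$, so by Theorem \ref{elem}(i) both $nQ_\chi$ and $Q_\chi$ take finitely many values. The functions $Q_\chi$ together with $Y$ generate $D(X)$, and Lemma \ref{digits} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Propositions \ref{shape} and \ref{toral}. Proposition \ref{shape} also shows that $X$ is Abramov of order $O_k(1)$. If $\rho$ is $U$-valued, write $\chi\circ\rho=q_\chi+\Delta F_\chi$ for each character $\chi$ of $U$. The phase polynomials $\chi(v)-F_\chi(x)$ together with $X$ generate $X\times_\rho U$.
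\end{proof}

\begin{proof}[Proof of Corollary \ref{btz}]
By Proposition \ref{shape}, it suffices to show that the groups $U_i$ in \eqref{structure} are totally disconnected. Assume this for $U_1,\dots,U_{i-1}$, and let $\chi$ be a character of $U_i$. Theorem \ref{main} gives $\chi\circ\rho_i=q+\Delta F$ with $q$ a phase polynomial. Since $P$ is bounded, Lemma \ref{torsion} gives $Nq=0$ for some $N\geq1$. Then $N(\chi(v)-F(x))$ is invariant on $Z_{<i+1}(X)$, hence constant, and so $N\chi=0$. Thus every character of $U_i$ has finite order, which means that $U_i$ is totally disconnected.
\end{proof}

\section{The Conze-Lesigne equation}\label{CL:sec}
In this section $X=Y\times_\sigma U$ is ergodic, $f=(f_g)_{g\in G}$ is a family in $\mM(X)$, and $d\ge0$. Give $U\times\mM(X)$ the product topology and the group law $(u,F)(v,F')=(u+v,F+F'\circ V_u)$. This is a Polish group, and
\[
\mH=\{(u,F):\ \Delta_uf_g-\Delta_gF\in\mP_d(X)\text{ for all }g\in G\}
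\]
is a closed subgroup. The projection $\pi:\mH\to U$ has kernel $\mP_{d+1}(X)$. The constants $\T$ are central in $\mH$, and they are open in $\ker\pi$ by Lemma \ref{sep}. If $\pi$ is onto, then it is open by Theorem \ref{openmap}. In that case $\mH/\T\to U$ is an open surjective homomorphism with discrete kernel, hence a \emph{covering map}.

\begin{lem}[Integration]\label{integrate}
Let $\mC$ be a closed subgroup of $\mH$ such that $\mC\cap\ker\pi=\T$ and $\pi(\mC)$ is open. Then there are an open subgroup $U'\le U$ and $\Phi\in\mM(X)$ with $(u,\Delta_u\Phi)\in\mC$ for all $u\in U'$.
\end{lem}
\begin{proof}
By Theorem \ref{openmap}, $\mC$ is a compact central extension of $\pi(\mC)$ by $\T$. Its commutator map defines a continuous homomorphism from $\pi(\mC)$ to the discrete dual group of $\pi(\mC)$. The kernel $U'$ of this homomorphism is open, and $\mC'=\mC\cap\pi^{-1}(U')$ is compact and abelian. Extend the identity map of $\T$ to a character of $\mC'$. The kernel of this character is the graph of a continuous map $u\mapsto F_u$ on $U'$ with
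\[
F_{u+v}=F_u+F_v\circ V_u .
\]
Write the space $X$ as $Y'\times U'$, with $U'$ translating the second coordinate, and choose $F_u(x)$ jointly measurable. By Fubini's theorem, for almost every $u_0\in U'$ the function $\Phi(y,u_0+u)=F_u(y,u_0)$ satisfies $\Delta_v\Phi=F_v$ for almost every $v\in U'$. By continuity it does so for every $v\in U'$.
\end{proof}

\begin{prop}[Local solution on a totally disconnected group]\label{profinite}
Suppose that $U$ is totally disconnected and $\pi$ is onto. Then there are an open subgroup $U'\le U$ and $\Phi\in\mM(X)$ such that $\Delta_u(f_g-\Delta_g\Phi)\in\mP_d(X)$ for all $u\in U'$ and $g\in G$.
\end{prop}
\begin{proof}
Choose an open neighborhood $N$ of the identity in $\mH/\T$ such that the covering map is injective on $N\cdot N$. The image of $N$ contains an open subgroup $U_0$. The section $s:U_0\to N$ is continuous. It is a homomorphism, because $s(u)s(v)$ and $s(u+v)$ lie in $N\cdot N$ and have the same image. Apply Lemma \ref{integrate} to the preimage of $s(U_0)$ in $\mH$.
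\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Take $U=K$ and $f=\rho$. By assumption $\pi$ is onto. For $(u,F)\in\mH$, the cocycle $q=\Delta_u\rho-\Delta F$ is a phase polynomial of degree $\le d$, and each $q_g$ depends continuously on the class of $(u,F)$ in $\mH/\T$. If $g$ has prime order $p$, then by Lemma \ref{torsion} $q_g$ lies in $\{Q\in\mP_d(X):p^{d+1}Q=0\}$. This set is discrete by Lemma \ref{sep}. Elements of prime order generate $G$, so $q=0$ along every path in $\mH/\T$ that starts at the identity.

A torus is path connected, and paths lift to covering spaces. Hence the closed subgroup $\mC=\{(u,F):\Delta_u\rho=\Delta F\}$ maps onto $K$. By ergodicity $\mC\cap\ker\pi=\T$. Since $K$ has no proper open subgroup, Lemma \ref{integrate} gives $\Phi$ with $\Delta_u(\rho-\Delta\Phi)=0$ for all $u\in K$.
\end{proof}

\section{Coordinates on elementary systems}\label{tower:sec}
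\begin{defn}[Towers and algebraic polynomials]
An \emph{$r$-tower} is an ergodic $G$-system on a product $U_1\times\dots\times U_r$ of totally disconnected compact abelian groups, with Haar measure, with the following two properties. Each coordinate $u_j$ is a phase polynomial of degree $\le j$, and each $\Delta_gu_j$ depends only on $u_1,\dots,u_{j-1}$.

A $\T$-valued function on a totally disconnected compact abelian group is an \emph{algebraic polynomial of degree $\le d$} if it is locally constant and is a polynomial map of degree $\le d$.
\end{defn}

The groups $U_j$ here need not be those in \eqref{structure}. The notion of an algebraic polynomial makes no reference to the action of $G$. Its advantage is that it is preserved when a variable is fixed or translated.

\begin{lem}[The two notions of polynomial agree]\label{compare}
Let $X$ be an $r$-tower.
\begin{enumerate}[(i)]
\item An algebraic polynomial of degree $\le d$ on $X$ belongs to $\mP_{rd}(X)$.
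\item Every $Q\in\mP_d(X)$ agrees almost everywhere with an algebraic polynomial of degree $O_{r,d}(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
For almost every $x$, the map $g\mapsto T_gx$ into the group $X$ is a polynomial map of degree $\le r$. So (i) follows from Lemma \ref{compose}.

We prove (ii) by induction on $r$, the case $r=0$ of a point being trivial. Write $X=Y\times U$, where $Y$ is an $(r-1)$-tower and $U=U_r$ acts by automorphisms. As $u\to0$ in $U$, the phase polynomial $\Delta_uQ$ tends to $0$ in measure. By Lemma \ref{sep} it is constant for all $u$ in some open subgroup. This constant is a continuous character of $u$, so it vanishes on a smaller open subgroup. Passing to the quotient by that subgroup, we may assume that $U$ is finite.

For any automorphism $S$, the operator $\Delta_S$ lowers the degree of a phase polynomial. Indeed, $\Delta_{g_1}\cdots\Delta_{g_d}Q$ is constant by ergodicity, and is therefore killed by $\Delta_S$. The countable group $G\times U$ acts by automorphisms. Hence, for almost every $x=(y,u)$, the map $(g,v)\mapsto Q(V_vT_gx)$ is a polynomial map of degree $\le d$ on $G\times U$. Fix $u_0\in U$, and compose this map with $g\mapsto(g,u_0-u_r(T_gx))$, which has degree $\le r$. By Lemma \ref{compose}, the resulting map $g\mapsto Q(T_gy,u_0)$ has degree $\le rd$.

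Thus each of the finitely many slices $Q(\cdot,u_0)$ lies in $\mP_{rd}(Y)$, and by induction is an algebraic polynomial of degree at most $D=O_{r,d}(1)$. So $Q$ is locally constant, of degree $\le D$ in $y$ and of degree $\le d$ in $u$. Its degree on $Y\times U$ is then at most $D+d$.
\end{proof}

\begin{lem}[Elementary systems are towers]\label{coord}
Every $r$-elementary system $X$ is isomorphic to an $r$-tower in which $U_1$ is the Kronecker factor.
\end{lem}
\begin{proof}
Let $A_j$ be the group of elements of $\mP_j(X)$ that have finite squarefree order. It is countable by Lemma \ref{sep}. Let $X_j$ be the factor generated by $A_j$. Then $X_0$ is trivial, $X_r=X$, and $\Delta_gA_j\subseteq A_{j-1}$.

The group $A_j$ is a direct sum of vector spaces over the various fields $\F_p$, so each of its subgroups has a complement. Let $B_j$ be a complement of the subgroup of $X_{j-1}$-measurable elements. Let $U_j$ be the dual group of $B_j$, and let $u_j(x)\in U_j$ be the character $Q\mapsto Q(x)$. Then $u_j$ is a phase polynomial of degree $\le j$, its derivatives are $X_{j-1}$-measurable, and $X_j$ is generated by $X_{j-1}$ and $u_j$.

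For $0\ne Q\in B_j$, put $\phi=E(e(Q)|X_{j-1})$. We have $\phi\circ T_g=e(\Delta_gQ)\phi$, so $\phi\,e(-Q)$ is invariant, hence constant. Since $Q$ is not $X_{j-1}$-measurable, $\phi=0$. This says that $u_j$ is Haar distributed and independent of $X_{j-1}$. Therefore $(u_1,\dots,u_r)$ is an isomorphism onto an $r$-tower.

Finally, let $e(Q)$ be an eigenfunction. By Lemma \ref{compare}, $Q$ takes finitely many values, so the character $g\mapsto\Delta_gQ$ of $G$ has finite order $n$. Elements of $G$ have squarefree order, so $n$ is squarefree. As $nQ$ is constant, $Q$ differs by a constant from an element of $A_1$. Hence the rotation $U_1$ is the Kronecker factor.
\end{proof}

These two lemmas prove Theorem \ref{elem}(i).

\section{Proof of Theorem \ref{elem}}\label{key:sec}
\subsection{Reduction to the Cartesian square}
The heart of the paper is the case $m=1$.

\begin{prop}[From the square to the system]\label{key}
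Let $X$ be $r$-elementary, and let $\rho$ be a cocycle on $X$. Suppose that $d^{[1]}\rho$ is cohomologous on $X\times X$ to a phase polynomial of degree $\le d$. Then $\rho$ is cohomologous to a phase polynomial of degree $O_{r,d}(1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{elem}(ii) assuming Proposition \ref{key}]
We induct on $m$, the case $m=0$ being trivial. Let $Q_1,Q_2,\dots$ be generators of $Y$ as in the definition of an $r$-elementary system. They separate the points of a set of full measure. So the functions $\mathbf y\mapsto Q_i(y_\epsilon)$ generate almost every ergodic component $W$ of $Y^{[m-1]}$, and almost every $W$ is $r$-elementary. By \eqref{cube}, the cocycle $d^{[m-1]}\rho$ satisfies the hypothesis of Proposition \ref{key} on almost every $W$. That proposition and Lemma \ref{select} show that $d^{[m-1]}\rho$ is cohomologous on $Y^{[m-1]}$ to a phase polynomial of degree $O_{r,d}(1)$. Now apply the induction hypothesis.
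\end{proof}

\subsection{Localization on the Kronecker factor}
\begin{lem}[Localization]\label{local}
Let $X$ be an ergodic system. Suppose that $X$ has as a factor the rotation on a compact abelian group $Z$ by a homomorphism $\alpha:G\to Z$. Let $Z'\le Z$ be an open subgroup, and put $G'=\alpha^{-1}(Z')$. Let $\rho$ be a cocycle with $\Delta_{g_0}\cdots\Delta_{g_d}\rho_g=0$ for all $g,g_0,\dots,g_d\in G'$. Then $\rho$ is cohomologous to a phase polynomial of degree $\le d$.
\end{lem}
\begin{proof}
Every subgroup of $G$ has a complement, so $G=G'\oplus H$ for some $H$. Since $\alpha$ has dense image, it induces an isomorphism $H\to Z/Z'$. Let $X'\subseteq X$ be the preimage of $Z'$. Almost every point of $X$ is uniquely of the form $T_hx$ with $h\in H$ and $x\in X'$. Define $\Psi(T_hx)=\rho_h(x)$. For $g\in G'$, $h,h'\in H$ and $x\in X'$, the cocycle identity gives
\[
(\rho-\Delta\Psi)_{g+h}(T_{h'}x)=\rho_{g+h}(T_{h'}x)+\rho_{h'}(x)-\rho_{h+h'}(T_gx)=\rho_g(x).
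\]
The map $T_{h'}x\mapsto x$ from $X$ to $X'$ intertwines $T_{g+h}$ with $T_g$. Hence $\rho-\Delta\Psi$ has degree $\le d$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $d^{[1]}\rho=q+\Delta F$, with $q$ of degree $\le d$. By Lemma \ref{coord} we may take $X$ to be an $r$-tower $Z\times E$, where $Z=U_1$ is the Kronecker factor and $E=U_2\times\dots\times U_r$. Let $\alpha_g\in Z$ be the rotation by which $g$ acts on $Z$. We write points of $X^3$ as
\[
x=(t,a),\qquad x'=(t+z,b),\qquad x''=(t+z+w,c),
\]
and put $F_z(t,a,b)=F(x,x')$. By Theorem \ref{product}, the invariant functions on $X^2$ are the functions of $z$, and those on $X^3$ are the functions of $(z,w)$. So the ergodic components of $X^2$ and $X^3$ are obtained by fixing $z$, respectively $(z,w)$. Almost all of them are $r$-towers, with groups $Z,U_2^n,\dots,U_r^n$ for $n=2$, respectively $n=3$.

From now on $z$ and $w$ are parameters and $t,a,b,c$ are variables. We write $f\equiv f'$ if $f-f'$ agrees almost everywhere with an algebraic polynomial of degree $O_{r,d}(1)$ in the variables. Such a relation persists when we translate a variable or add an unused one. By Fubini's theorem it also persists when we fix a variable at almost any value. Since the algebraic polynomials of degree $\le D$ form a $\sigma$-compact set, and so a Borel set, Fubini's theorem applies to the parameters too. We perform these operations a bounded number of times, so all the degrees are uniform in $z$, $w$ and $g$.

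\medskip\noindent\textbf{Step 1: Making $F$ depend only on the Kronecker factor.}
The derivative along $g$ of
\[
C=F(x,x')+F(x',x'')-F(x,x'')
\]
is $q_g(x,x'')-q_g(x,x')-q_g(x',x'')$, because the terms involving $\rho$ cancel. Thus $C\in\mP_{d+1}(X^3)$. By Lemma \ref{compare}(ii), for almost every $(z,w)$,
\begin{equation}\label{triangle}
F_z(t,a,b)+F_w(t+z,b,c)\equiv F_{z+w}(t,a,c).
\end{equation}
Fix a typical pair $(z,b)=(z_0,b_0)$ in \eqref{triangle}, and put $\Psi(t,a)=F_{z_0}(t,a,b_0)$. After renaming the parameter and a variable, we find that for almost every $z$,
\[
F_z(t,a,b)\equiv\Psi(t,a)+F_{z-z_0}(t+z_0,b_0,b).
\]
Replace $\rho$ by $\rho+\Delta\Psi$, and replace $F(x,x')$ by $F(x,x')+\Psi(x')-\Psi(x)$. This changes neither $q$ nor $C$. The term $\Psi(t,a)$ cancels, so now $F_z(t,a,b)\equiv F'_z(t,b)$ for almost every $z$, for some function $F'_z$ not involving $a$. Relation \eqref{triangle} becomes
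\[
F'_z(t,b)\equiv F'_{z+w}(t,c)-F'_w(t+z,c).
\]
Fixing $w$ and $c$, we conclude that for almost every $z$ there is $f_z\in\mM(Z)$ with $F_z(t,a,b)\equiv f_z(t)$.

\medskip\noindent\textbf{Step 2: A Conze-Lesigne equation on $Z$.}
On the ergodic component of $X^2$ indexed by $z$ we have
\[
d^{[1]}\rho_g-\Delta_gf_z=q_g+\Delta_g(F_z-f_z).
\]
By Lemma \ref{compare}(i), the right-hand side is a phase polynomial of degree $O_{r,d}(1)$. So Lemma \ref{compare}(ii) gives, for almost every $z$ and all $g$,
\begin{equation}\label{difference}
\rho_g(t+z,b)-\rho_g(t,a)\equiv\Delta_gf_z(t).
\end{equation}
Fixing $z$ and $b$ in \eqref{difference}, we see that $\rho_g(t,a)\equiv\tau_g(t)$ for some $\tau_g\in\mM(Z)$. Substitute this back into \eqref{difference} and fix $a$ and $b$. We obtain $D=O_{r,d}(1)$ such that, for almost every $z$,
\[
\Delta_z\tau_g-\Delta_gf_z\in\mP_D(Z)\qquad\text{for all }g\in G.
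\]

\medskip\noindent\textbf{Step 3: Localization.}
Regard $Z$ as an extension of a point, and form the group $\mH$ of Section \ref{CL:sec} for the family $\tau$ and the degree $D$. By Step 2 its image in $Z$ is a subgroup containing almost every point, so it is all of $Z$. Proposition \ref{profinite} provides an open subgroup $Z'\le Z$ and $\Phi\in\mM(Z)$ such that
\[
\Delta_z(\tau_g-\Delta_g\Phi)\in\mP_D(Z)\qquad\text{for all }z\in Z'\text{ and }g\in G.
\]
Take $z=\alpha_h$ with $h\in G'=\alpha^{-1}(Z')$. It follows that $\tau_g-\Delta_g\Phi$ is killed by any $D+2$ derivatives along $G'$. Also, $\rho_g-\tau_g$ is a phase polynomial on $X$ of degree $O_{r,d}(1)$, by Lemma \ref{compare}(i). Hence Lemma \ref{local} applies to the cocycle $\rho-\Delta\Phi$, with degree $O_{r,d}(1)$. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\begin{rem}
It matters that $\rho$ remains a cocycle throughout. Let $X=G=\F_p^2$, with basis $e_1,e_2$, and let $|x|\in\{0,\dots,p-1\}$ represent $x\in\F_p$. Put
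\[
f_{e_1}(x,y)=\frac{|y|}{p}\,1_{x=-1},\qquad f_{e_2}(x,y)=-\frac{|x|}{p^2},\qquad N_i=\sum_{j<p}T_{e_i}^{\,j}.
\]
Then $N_1f_{e_1}=|y|/p$, $N_2f_{e_2}=-|x|/p$ and $\Delta_{e_2}f_{e_1}-\Delta_{e_1}f_{e_2}=1/p^2$. So these two functions extend to a family $f$ which is a cocycle modulo $\mP_1(X)$. Then $d^{[2]}f$ is a cocycle for a free action of a finite group, hence a coboundary. However, $N_1f_{e_1}$ is unchanged when a coboundary is added to $f$, and $N_1Q$ is constant when $Q$ has degree $<p-1$. So $f$ is not cohomologous to a phase polynomial of degree $<p-1$. Thus the statement for arbitrary functions of finite type in \cite[Theorem 2.4]{Sh} needs a further hypothesis if its bound is to be uniform in $p$; compare the line cocycle condition in \cite[Section 8]{BTZ}.
\end{rem}

\appendix
\section{Topological groups and measurable selection}
Apart from Pontryagin duality, the mean ergodic theorem and the ergodic decomposition, we quote three textbook results.

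\begin{thm}[Open mapping theorem, {\cite[Chapter 1]{BK}}]\label{openmap}
A continuous surjective homomorphism between Polish groups is open. If its kernel and its image are compact, then so is its domain.
\end{thm}

\begin{thm}[Invariant functions on products, see {\cite[Chapter 4]{F}}]\label{product}
Let $X$ be an ergodic system of a countable abelian group. The invariant functions in $L^2(X^n)$ are spanned by the products $\phi_1\otimes\dots\otimes\phi_n$ of eigenfunctions whose eigenvalues have product $1$.
\end{thm}

\begin{thm}[Jankov-von Neumann, {\cite[Theorem 18.1]{K}}]\label{jvn}
Let $\Omega$ and $\Lambda$ be standard Borel spaces, and let $B\subseteq\Omega\times\Lambda$ be Borel. On the projection of $B$ to $\Omega$ there is a universally measurable map $s$ with $(\omega,s(\omega))\in B$.
\end{thm}

\begin{lem}[Gluing ergodic components]\label{select}
If a cocycle $\rho$ is cohomologous to a phase polynomial of degree $\le d$ on almost every ergodic component of $X$, then the same is true on $X$.
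\end{lem}
\begin{proof}
Let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition, and let $x\mapsto\omega(x)$ be the associated invariant map. Fix a countable algebra generating the Borel sets, and let $f_1,f_2,\dots$ list the simple functions over this algebra with values in $\mathbb Q/\Z$. For $\mathbf n\in\N^\N$, let $F_{\mathbf n}(x)=\lim_if_{n_i}(x)$ where the limit exists, and let $F_{\mathbf n}(x)=0$ elsewhere. The map $(\mathbf n,x)\mapsto F_{\mathbf n}(x)$ is Borel, and every element of $\mM(X,\mu_\omega)$ is represented by some $F_{\mathbf n}$. The pairs $(\omega,\mathbf n)$ for which $\rho-\Delta F_{\mathbf n}$ has degree $\le d$ on $(X,\mu_\omega)$ form a Borel set. Choose $\mathbf n(\omega)$ by Theorem \ref{jvn}, and put $F(x)=F_{\mathbf n(\omega(x))}(x)$. Then $\rho-\Delta F$ has degree $\le d$.
\end{proof}

\section{Basic properties of phase polynomials}
Lemmas \ref{sep}, \ref{torsion} and \ref{digits} are versions of results in \cite[Appendices C and D]{BTZ}. Lemma \ref{compose} is well known; compare \cite{L}.

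\begin{lem}[Separation]\label{sep}
Let $X$ be ergodic. If $Q\in\mP_d(X)$ and $\|e(Q)-1\|_2<2^{-d}$, then $Q$ is constant. Consequently $\T$ is open in $\mP_d(X)$, and $\mP_d(X)/\T$ is countable.
\end{lem}
\begin{proof}
For $d=0$ this is ergodicity. For $d\ge1$ we have $\|e(\Delta_gQ)-1\|_2<2^{1-d}$, so by induction each $\Delta_gQ$ is constant. Thus $e(Q)$ is an eigenfunction with nonzero integral, and so it is constant. Countability follows from the separability of $\mM(X)$.
\end{proof}

\begin{lem}[Torsion]\label{torsion}
Let $q$ be a phase polynomial cocycle of degree $\le d$, and let $g\in G$ have prime order $p$. Then $p^{d+1}q_g=0$. If $p>d+1$, then $pq_g=0$.
\end{lem}
\begin{proof}
By the cocycle identity,
\[
0=q_{pg}=\sum_{i<p}(1+\Delta_g)^iq_g=(pR+\Delta_g^{p-1})q_g\qquad\text{for some }R\in1+\Delta_g\Z[\Delta_g].
\]
On the $\Z[\Delta_g]$-module generated by $q_g$ we have $\Delta_g^{d+1}=0$. So $R$ is invertible there, and $p=-R^{-1}\Delta_g^{p-1}$. Hence $p^nq_g=0$ whenever $n(p-1)\ge d+1$.
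\end{proof}

\begin{lem}[Composition]\label{compose}
Let $\phi:A\to B$ and $\psi:B\to C$ be polynomial maps between abelian groups, of degrees $\le r$ and $\le d$. Then $\psi\circ\phi$ has degree $\le rd$.
\end{lem}
\begin{proof}
Let $n>rd$ and $a,h_1,\dots,h_n\in A$. For $\epsilon\in\{0,1\}^n$ and $I\subseteq\{1,\dots,n\}$, put $\epsilon^I=\prod_{i\in I}\epsilon_i$ and $b_I=(\prod_{i\in I}\Delta_{h_i})\phi(a)$. Then $\phi(a+\sum_i\epsilon_ih_i)=\phi(a)+\sum_{1\le|I|\le r}\epsilon^Ib_I$, and so
\[
\psi\Big(\phi\big(a+\textstyle\sum_i\epsilon_ih_i\big)\Big)=\Big(\displaystyle\prod_{1\le|I|\le r}(1+\epsilon^I\Delta_{b_I})\,\psi\Big)(\phi(a)).
\]
Expand the product. Terms with more than $d$ difference operators vanish. Every other term involves at most $rd<n$ of the $\epsilon_i$, so its alternating sum over $\epsilon$ is zero.
\end{proof}

The last lemma is the only place where small and large primes are treated differently.

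\begin{lem}[Digits]\label{digits}
Let $X$ be ergodic, and suppose that $Q\in\mP_d(X)$ takes finitely many values. Then $Q$ is a function of finitely many phase polynomials of degree $O_d(1)$, each of which takes values in a subgroup of $\T$ of prime order.
\end{lem}
\begin{proof}
After subtracting a constant, we may assume that $A=\{Q=0\}$ has positive measure. The translates of $A$ cover almost all of $X$, and $Q(T_gx)=\Delta_gQ(x)$ for $x\in A$. By Lemma \ref{torsion} and the cocycle identity, these values have finite order. So $Q$ takes values in a finite subgroup of $\T$. Hence $Q$ is a finite sum $\sum_pQ_p$, where $Q_p$ is an integer multiple of $Q$ with values in a $p$-group.

Put $n=1$ if $p>d+1$, and $n=d+1$ otherwise. Apply Lemma \ref{torsion} to the cocycle $\Delta Q_p$. It shows that $\Delta_gQ_p=0$ if $g$ has prime order different from $p$, and that $p^n\Delta_gQ_p=0$ if $g$ has order $p$. So $p^nQ_p$ is invariant. As it vanishes on $A$, it is zero. For $p>d+1$ this means that $Q_p$ is already of the required kind.

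Let $p\le d+1$, and let $c$ generate the cyclic group $C=p^{-n}\Z/\Z$. Every map $\psi:C\to p^{-1}\Z/\Z$ is a polynomial map of degree $<p^n$. Indeed, $\Delta_c^{p^n}\psi=\Delta_{p^nc}\psi=0$ because $p\psi=0$, and every difference operator on $C$ is a multiple of $\Delta_c$. By Lemma \ref{compose}, the functions $\psi\circ Q_p$ are phase polynomials of degree at most $d(d+1)^{d+1}$. Together they determine $Q_p$.
\end{proof}

\end{document}
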